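\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\OSigma{\bar\Sigma}
\def\OGamma{\bar\Gamma}
\def\pt{{\rm pt}}
\def\pr{{\rm pr}}
\def\<{\langle}
\def\>{\rangle}

\title{Dual bases and fibres of Bott-Samelson resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shchigolev's basis theorems for the $T$-equivariant cohomology of a Bott-Samelson variety, of a fibre of its map to the flag variety, and of the complement of this fibre. The proof needs no localization theorem and works over any commutative ring. Its main point is that the elements used for the fibre and those used for the complement belong to mutually dual bases. The matrix of the costalk-to-stalk map comes out of the same duality.
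\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:\Sigma\to G/B$ be the canonical map from a Bott-Samelson variety to the flag variety of a connected semisimple complex group. Fix a maximal torus $T\subset B$ and a $T$-fixed point $x\in G/B$, and put $\Sigma_x=\pi^{-1}(x)$ and $\OSigma_x=\Sigma\setminus\Sigma_x$. For a principal ideal domain $k$, with a restriction on the prime $2$ in type $C_n$, Shchigolev~\cite{Sh1} proved that
\begin{enumerate}
\item certain explicit sets $B_\rho$, indexed by labelled binary trees, are bases of $H_T^\bullet(\Sigma,k)$ over $H_T^\bullet(\pt,k)$;
\item an explicit subset of one of them restricts to a basis of $H_T^\bullet(\Sigma_x,k)$;
\item an explicit subset of another one restricts to a basis of $H_T^\bullet(\OSigma_x,k)$.
\end{enumerate}
In particular, both restriction maps are surjective. These are Theorems~15, 17 and~25 of~\cite{Sh1}, together with Remarks~19 and~26 and Lemmas~27--29 there. We prove all three statements, for the same elements and for an arbitrary commutative ring $k$ (Theorems~\ref{th:whole}, \ref{th:fibre} and~\ref{th:complement}).

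The proof in~\cite{Sh1} works with functions on the fixed points. It relies on localization theorems, on H\"arterich's congruences~\cite{Ha} for $\Sigma$ and $\Sigma_x$, and on a third system of congruences for $\OSigma_x$. Several operations on functions are then checked case by case against these congruences. We use none of this. The Leray-Hirsch theorem reduces everything to ordinary integral cohomology, where (2) follows from one exact sequence. We then observe that the two bases occurring in (2) and (3) are dual for the intersection pairing (Lemma~\ref{lem:dual}). This makes (3) a formal consequence of (2).

Several ingredients are known. Computing the cohomology of $\Sigma$ along its tower of $\mathbb P^1$-bundles goes back to Bott and Samelson~\cite{BS}, and our proof of (1) is this classical argument. Dual bases of $H_T^\bullet(\Sigma)$ that do not depend on $x$ appear in~\cite[Section~3]{Ha} and~\cite[Chapter~18]{AF}; Lemma~\ref{lem:dual} is a version adapted to $x$. The operators of copy and concentration and the recursive definitions of the bases are Shchigolev's. He later constructed these operators topologically, assuming that $2$ is invertible~\cite[Section~6.6]{Sh2}. Lemma~\ref{lem:fibre} is the usual induction step for paving $\Sigma_x$ by affine spaces; for this paving see~\cite{Ga} and~\cite[Theorem~2.5.2]{CHL}. Surjectivity onto the cohomology of fibres, without explicit bases, can also be approached through weights~\cite[Theorem~2.2.2]{CHL} or parity sheaves~\cite{FW}. We know of no earlier proof of (3) other than that of~\cite{Sh1}.

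Sections~\ref{sec:BS} and~\ref{sec:lift} fix the notation and list the standard topology that we need. Statements (1) and (2) are proved in Section~\ref{sec:bases} and statement (3) in Section~\ref{sec:complement}. In Section~\ref{sec:costalk}, we pass to functions on the fixed points, which is the language of~\cite{Sh1}, and recover the matrix of the costalk-to-stalk map.

\section{Bott-Samelson variety}\label{sec:BS}

Let $W$ be the Weyl group with its Bruhat order, and let $U_\beta$ be the root subgroup of a root $\beta$. The roots of $B$ are the positive ones. We write $w$ for the point $wB$ of $G/B$. Take any sequence $s_1,\ldots,s_r$ of simple reflections, with simple roots $\alpha_i$ and minimal parabolic subgroups $P_i$. We call the fibres of $G/B\to G/P_i$ the {\it $i$-lines}. We use the standard model
$$
\Sigma=\{(y_0,\ldots,y_r)\in(G/B)^{r+1}\mid y_0=e,\ y_{i-1}\text{ and }y_i\text{ lie on a common $i$-line}\},
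$$
which is identified with $P_1\times\cdots\times P_r/B^r$ by taking partial products. The group $B$ acts diagonally, and the map $\pi(y)=y_r$ is $B$-equivariant.

Let $\Gamma$ be the set of {\it galleries} $\gamma=(\gamma_1,\ldots,\gamma_r)$ with $\gamma_i\in\{e,s_i\}$. Put $\gamma^i=\gamma_1\cdots\gamma_i$ and $\beta_i(\gamma)=\gamma^i(-\alpha_i)$. The map $\gamma\mapsto(\gamma^0,\ldots,\gamma^r)$ identifies $\Gamma$ with the set of $T$-fixed points of $\Sigma$. For $x\in W$, let $\Gamma_x=\{\gamma\mid\gamma^r=x\}$ and $\OGamma_x=\Gamma\setminus\Gamma_x$.

If $r=0$, then $\Sigma$ is a point. Let $r>0$. A prime marks the objects attached to $s_1,\ldots,s_{r-1}$, and $\gamma\cdot u$ denotes the gallery $\gamma\in\Gamma'$ with $u\in\{e,s_r\}$ appended. Forgetting $y_r$ is a $\mathbb P^1$-bundle $p:\Sigma\to\Sigma'$. Whenever $x\in W$ is given, {\it we name the two elements of $\{e,s_r\}$ as $t$ and $q$ so that $xt<xq$}. Then
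\begin{equation}\label{eq:split}
\Gamma_x=\Gamma'_{xt}\cdot t\,\sqcup\,\Gamma'_{xq}\cdot q.
\end{equation}
Let $L$ be the $r$-line through $x$. It contains $xt$ and $xq$. The map $p$ takes $\Sigma_x$ isomorphically onto $(\pi')^{-1}(L)$, and we identify these two spaces. Thus $\Sigma'_{xt}$ is a closed subset of $\Sigma_x$.

\begin{lemma}\label{lem:fibre}
Let $A=L\setminus\{xt\}\simeq\C$. There is an isomorphism $\Sigma_x\setminus\Sigma'_{xt}\simeq A\times\Sigma'_{xq}$ that turns $\pi'$ into the first projection and is the identity on the fibre over $xq$.
\end{lemma}

\begin{proof}
The root $\beta=xt(\alpha_r)$ is positive, as $xt<xts_r$. Translating the decomposition $P_r/B=\{e\}\sqcup U_{\alpha_r}s_r$ by $xt$, we see that $U_\beta$ acts simply transitively on $A$. Since $U_\beta\subset B$ and $\pi'$ is $B$-equivariant, the action map $U_\beta\times\Sigma'_{xq}\to(\pi')^{-1}(A)$ is an isomorphism.
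\end{proof}

\section{Ordinary and equivariant cohomology}\label{sec:lift}

From now on, $k$ is any commutative ring, and omitted coefficients are integral. We put $S_k=H_T^\bullet(\pt,k)$ and $S=S_\Z$. A character of $T$ is identified with the first Chern class of its one-dimensional representation, so that $S_k$ is the polynomial ring over $k$ on a basis of the character lattice. An element of $H_T^\bullet(\Sigma)$ and its images under restriction, change of coefficients or passage to ordinary cohomology are denoted by the same symbol.

We use the basic properties of cohomology with compact supports~\cite{Iv} and of equivariant Chern classes and push-forwards~\cite{AF}. We also need the following two textbook results~\cite[Theorems~4D.1, 3.35 and~3.2]{Hat}.

\smallskip
{\it Leray-Hirsch theorem.} Let $E\to M$ be a fibre bundle. If finitely many homogeneous elements of $H^\bullet(E,k)$ restrict to a $k$-basis of the cohomology of every fibre, then they form an $H^\bullet(M,k)$-basis of $H^\bullet(E,k)$.

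\smallskip
{\it Poincar\'e duality.} If $M$ is an oriented manifold and $H_c^\bullet(M)$ is free, then the pairing $\int_Mfg$ identifies $H^\bullet(M)$ with ${\rm Hom}(H_c^\bullet(M),\Z)$.

\begin{lemma}\label{lem:lift}
Let $Z$ be a complex $T$-variety. If homogeneous elements of $H_T^\bullet(Z)$ form a $\Z$-basis of $H^\bullet(Z)$, then they form an $S_k$-basis of $H_T^\bullet(Z,k)$.
\end{lemma}

\begin{proof}
The space $Z$ has the homotopy type of a finite complex and $H^\bullet(Z)$ is free, so $H^\bullet(Z,k)=H^\bullet(Z)\otimes k$. Apply the Leray-Hirsch theorem to the bundle $ET\times_TZ\to BT$.
\end{proof}

\section{Bases for $\Sigma$ and $\Sigma_x$}\label{sec:bases}

\subsection{Copy and concentration}
Let $r>0$. Consider the smooth variety $Y$ of pairs of points of $G/B$ that lie on a common $r$-line. The diagonal $D\simeq G/B$ is a divisor in $Y$, and its normal bundle is the tangent bundle along the $r$-lines. Let $\tau\in H_T^2(G/B)$ be the first Chern class of this bundle. It has degree $2$ on every $r$-line and value $w(-\alpha_r)$ at $w\in W$. We define $\theta_e,\theta_{s_r}\in H_T^2(\Sigma)$ as the pull-backs of
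$$
[D]\qquad\text{and}\qquad\pr_2^*\tau-[D],
$$
respectively, along the map $\Sigma\to Y$, $y\mapsto(y_{r-1},y_r)$.

\begin{lemma}\label{lem:theta}
Let $u\in\{e,s_r\}$ and $x\in W$.
\begin{enumerate}
\item[(a)] $\theta_e\theta_{s_r}=0$.
\item[(b)] $\theta_u$ has degree $1$ on every fibre of $p$.
\item[(c)] In $H^2(\Sigma_x)$, the class $\theta_u$ is the pull-back of a generator of $H^2(L)$ along $\pi':\Sigma_x\to L$.
\item[(d)] The value of $\theta_u$ at $\gamma\in\Gamma$ is $\beta_r(\gamma)$ if $\gamma_r=u$ and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
As $[D]|_D=\tau$, the class $\pr_2^*\tau-[D]$ vanishes on $D$. By the projection formula, its product with $[D]$ is zero. This proves (a).

Let $z$ be a point of an $r$-line $\ell$. On the curves $\{z\}\times\ell$ and $\ell\times\{z\}$ in $Y$, the class $[D]$ has degrees $1$ and $1$, and $\pr_2^*\tau$ has degrees $2$ and $0$. So both our classes have degree $1$ on the first curve and degree $\pm1$ on the second. Each fibre of $p$ is mapped isomorphically onto a curve of the first kind, and $\Sigma_x$ is mapped to $L\times\{x\}$ by $\pi'$. This proves (b) and (c).

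The image $(\gamma^{r-1},\gamma^r)$ of $\gamma$ lies in $D$ exactly when $\gamma_r=e$. The value of $[D]$ at this point is $\tau(\gamma^r)=\beta_r(\gamma)$ in that case and $0$ otherwise. This proves~(d).
\end{proof}

For $f\in H_T^\bullet(\Sigma')$, we put
$$
\Delta f=p^*f,\qquad\nabla_uf=\theta_u\,p^*f.
$$
By part (d), for $\gamma\in\Gamma'$ and $v\in\{e,s_r\}$ we have
\begin{equation}\label{eq:values}
(\Delta f)(\gamma\cdot v)=f(\gamma),\qquad
(\nabla_uf)(\gamma\cdot v)=
\begin{cases}
\beta_r(\gamma\cdot v)f(\gamma)&\text{if }v=u,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
These are the formulas that define the operators of copy and concentration in~\cite{Sh1}.

\subsection{Bases for $\Sigma$}
The set $\Upsilon$ of labelled binary trees and the sets $B_\rho\subset H_T^\bullet(\Sigma)$, for $\rho\in\Upsilon$, are defined recursively. For $r=0$, there is one tree and $B_\rho=\{1\}$. For $r>0$, a tree is a triple $\rho=(u,\rho_0,\rho_1)\in\{e,s_r\}\times\Upsilon'\times\Upsilon'$, and
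$$
B_\rho=\Delta(B_{\rho_0})\cup\nabla_u(B_{\rho_1}).
$$

\begin{theorem}\label{th:whole}
Every $B_\rho$ is a $\Z$-basis of $H^\bullet(\Sigma)$ and an $S_k$-basis of $H_T^\bullet(\Sigma,k)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:theta}(b) and the Leray-Hirsch theorem, $1$ and $\theta_u$ form a basis of $H^\bullet(\Sigma)$ over $H^\bullet(\Sigma')$. Induction on $r$ gives the first claim, and Lemma~\ref{lem:lift} gives the second.
\end{proof}

\subsection{Basis for $\Sigma_x$}
To each $x\in W$ we attach two families $(b^x_\gamma)_{\gamma\in\Gamma}$ and $(c^x_\gamma)_{\gamma\in\Gamma}$ in $H_T^\bullet(\Sigma)$. For $r=0$, both consist of $1$. For $r>0$ and $\gamma\in\Gamma'$, we put
\begin{equation}\label{eq:bc}
\begin{aligned}
b^x_{\gamma\cdot t}&=\Delta b^{xt}_\gamma,&\qquad b^x_{\gamma\cdot q}&=\nabla_q\,b^{xq}_\gamma,\\
c^x_{\gamma\cdot t}&=\nabla_t\,c^{xt}_\gamma,&c^x_{\gamma\cdot q}&=\Delta c^{xq}_\gamma.
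\end{aligned}
\end{equation}
By induction, each family is one of the bases $B_\rho$. The $c^x_\gamma$ are the elements $\mathbf c^x_\gamma$ of~\cite{Sh1}. For $\gamma\in\Gamma_x$, the $b^x_\gamma$ are the elements $\mathbf b_\gamma$ of~\cite{Sh1} up to sign, as the latter are built with $-\nabla_{s_r}$ in place of $\nabla_{s_r}$.

\begin{theorem}\label{th:fibre}
The elements $b^x_\gamma$ with $\gamma\in\Gamma_x$ form a $\Z$-basis of $H^\bullet(\Sigma_x)$ and an $S_k$-basis of $H_T^\bullet(\Sigma_x,k)$. Hence $H_T^\bullet(\Sigma,k)\to H_T^\bullet(\Sigma_x,k)$ is surjective.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:lift}, it is enough to treat $H^\bullet(\Sigma_x)$. We use induction on $r$. For $r=0$, the space $\Sigma_x=\Gamma_x$ is a point or is empty. For $r>0$, Lemma~\ref{lem:fibre} gives a long exact sequence
$$
\cdots\to H_c^n(A\times\Sigma'_{xq})\stackrel{j}\longrightarrow H^n(\Sigma_x)\stackrel{\rm res}\longrightarrow H^n(\Sigma'_{xt})\to\cdots.
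$$
For $\gamma\in\Gamma'_{xt}$, we have ${\rm res}(b^x_{\gamma\cdot t})=b^{xt}_\gamma$. By induction, these elements form a basis of $H^\bullet(\Sigma'_{xt})$. So $\rm res$ is surjective in all degrees, and $j$ is injective.

Let $\omega$ generate $H_c^\bullet(A)=H_c^2(A)\simeq\Z$. By induction and the K\"unneth formula, the elements $\omega\times b^{xq}_\gamma$ with $\gamma\in\Gamma'_{xq}$ form a basis of $H_c^\bullet(A\times\Sigma'_{xq})$. Let us compute their images. The extension of $\omega$ by zero generates $H^2(L)$, so $j(\omega\times1)=\pm\theta_q$ by Lemma~\ref{lem:theta}(c). As $A$ is contractible, any $f\in H^\bullet(\Sigma')$ restricts to $1\times f|_{\Sigma'_{xq}}$ on $A\times\Sigma'_{xq}$. Since $j$ is $H^\bullet(\Sigma_x)$-linear, we get
$$
j(\omega\times b^{xq}_\gamma)=\pm\theta_q\,p^*b^{xq}_\gamma=\pm b^x_{\gamma\cdot q}.
$$
Thus the $b^x_{\gamma\cdot q}$ with $\gamma\in\Gamma'_{xq}$ form a basis of the kernel of $\rm res$, and the $b^x_{\gamma\cdot t}$ with $\gamma\in\Gamma'_{xt}$ lift a basis of its image. The claim follows by~\eqref{eq:split}.
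\end{proof}

\section{Basis for $\OSigma_x$}\label{sec:complement}

\subsection{Duality}
For $f,g\in H_T^\bullet(\Sigma)$, let $\<f,g\>=\int_\Sigma fg\in S$. On passing to ordinary cohomology, this becomes the usual intersection pairing.

\begin{lemma}\label{lem:dual}
For $\gamma,\delta\in\Gamma$, the pairing $\<b^x_\gamma,c^x_\delta\>$ is $1$ if $\gamma=\delta$ and is $0$ otherwise.
\end{lemma}

\begin{proof}
This is clear for $r=0$. Let $r>0$. We have $p_*1=0$ for degree reasons, and $p_*\theta_u=1$ by Lemma~\ref{lem:theta}(b). The projection formula and Lemma~\ref{lem:theta}(a) give
$$
\<\Delta f,\Delta g\>=0,\qquad\<\nabla_qf,\nabla_tg\>=0,\qquad
\<\Delta f,\nabla_tg\>=\<\nabla_qf,\Delta g\>=\<f,g\>'.
$$
By~\eqref{eq:bc}, the first two equalities settle the case $\gamma_r\ne\delta_r$. The last ones reduce the case $\gamma_r=\delta_r$ to the same claim for $\Sigma'$ and the point $x\gamma_r$.
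\end{proof}

\subsection{Passing to the complement}

\begin{theorem}\label{th:complement}
The elements $c^x_\gamma$ with $\gamma\in\OGamma_x$ form a $\Z$-basis of $H^\bullet(\OSigma_x)$ and an $S_k$-basis of $H_T^\bullet(\OSigma_x,k)$. Hence $H_T^\bullet(\Sigma,k)\to H_T^\bullet(\OSigma_x,k)$ is surjective.
\end{theorem}

\begin{proof}
The restriction $H^\bullet(\Sigma)\to H^\bullet(\Sigma_x)$ is surjective by Theorem~\ref{th:fibre}. So extension by zero identifies $H_c^\bullet(\OSigma_x)$ with its kernel. By Theorems~\ref{th:whole} and~\ref{th:fibre}, this kernel has a basis of the form
$$
n_\gamma=b^x_\gamma-\sum_{\varepsilon\in\Gamma_x}a_{\gamma\varepsilon}\,b^x_\varepsilon,\qquad\gamma\in\OGamma_x,\quad a_{\gamma\varepsilon}\in\Z.
$$
For $\gamma,\delta\in\OGamma_x$, Lemma~\ref{lem:dual} shows that
$$
\int_{\OSigma_x}n_\gamma c^x_\delta=\int_\Sigma n_\gamma c^x_\delta=\int_\Sigma b^x_\gamma c^x_\delta
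$$
is $1$ if $\gamma=\delta$ and is $0$ otherwise. By Poincar\'e duality on the manifold $\OSigma_x$, the $c^x_\delta$ with $\delta\in\OGamma_x$ form the basis of $H^\bullet(\OSigma_x)$ dual to $(n_\gamma)$. Now apply Lemma~\ref{lem:lift}.
\end{proof}

\section{Fixed points and the costalk-to-stalk map}\label{sec:costalk}

\subsection{Restriction to the fixed points}
In~\cite{Sh1}, the three cohomology modules are identified with their images in the modules of $S_k$-valued functions on $\Gamma$, $\Gamma_x$ and $\OGamma_x$. This identification can be read off from the bases.

\begin{proposition}\label{prop:fixed}
Suppose that multiplication by each root is injective on $S_k$. Then for $Z=\Sigma$, $\Sigma_x$ and $\OSigma_x$, the restriction $H_T^\bullet(Z,k)\to H_T^\bullet(Z^T,k)$ is injective.
\end{proposition}

\begin{proof}
Consider the matrices $\mathsf B^x=(b^x_\gamma(\delta))$ and $\mathsf C^x=(c^x_\gamma(\delta))$, where $\gamma,\delta\in\Gamma$. Order $\Gamma$ recursively: first $\Gamma'\cdot t$ in the order used for $xt$, then $\Gamma'\cdot q$ in the order used for $xq$. By~\eqref{eq:values} and~\eqref{eq:bc},
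$$
\mathsf B^x=\begin{pmatrix}\mathsf B^{xt}&*\\0&\mathsf B^{xq}R_q\end{pmatrix},\qquad
\mathsf C^x=\begin{pmatrix}\mathsf C^{xt}R_t&0\\ *&\mathsf C^{xq}\end{pmatrix},
$$
where $R_u$ is diagonal with entries $\beta_r(\delta\cdot u)$, $\delta\in\Gamma'$. By induction, both matrices are triangular with products of roots on the diagonal. So every principal submatrix has $S_k$-linearly independent rows. Apply this to the bases of Theorems~\ref{th:whole}, \ref{th:fibre} and~\ref{th:complement}.
\end{proof}

The hypothesis holds for all rings allowed in~\cite{Sh1}. Indeed, write a root $\alpha$ as $m\lambda$ with $m>0$ and $\lambda$ a primitive character. Then $m$ divides all the Cartan integers $\<\alpha,\beta^\vee\>$. So either $m=1$, or $m=2$ and $\alpha$ is a long root of a component of type $C_n$ (including $C_1=A_1$ and $C_2=B_2$). Moreover, $\lambda$ can be taken as one of the variables of the polynomial ring $S_k$. Thus the hypothesis is automatic if there is no such component, and otherwise it holds whenever $2$ is not a zero divisor in $k$. In view of~\eqref{eq:values}, we have therefore proved (1)--(3) also in the form given in~\cite{Sh1}.

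\subsection{The costalk-to-stalk map}
By proper base change, the map from the equivariant cohomology of the costalk of $\pi_*\underline k_\Sigma$ at $x$ to that of its stalk is the composition
$$
\varkappa:H_T^\bullet(\Sigma,\OSigma_x;k)\to H_T^\bullet(\Sigma,k)\to H_T^\bullet(\Sigma_x,k).
$$
Let $H_x$ be the submatrix of $\mathsf B^x$ indexed by $\Gamma_x$. It is invertible over the field of fractions of $S$. Put $E(\gamma)=\prod_i\beta_i(\gamma)$, and let $E_x$ be the diagonal matrix with entries $E(\gamma)$, $\gamma\in\Gamma_x$. Let $e_x$ be the product of the positive roots $\beta$ with $s_\beta x<x$. The next formula is~\cite[Proposition~34]{Sh1}, where its origin in~\cite{Ha} and~\cite{Fi} is explained.

\begin{corollary}
The entries of $(H_x^{-1})^\top E_xH_x^{-1}$ lie in $e_xS$. The image of this matrix over $S_k$ represents $\varkappa$ with respect to a suitable basis of the source and the basis $(b^x_\gamma)_{\gamma\in\Gamma_x}$ of the target.
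\end{corollary}

\begin{proof}
By Theorem~\ref{th:complement}, the source of $\varkappa$ is the kernel of $H_T^\bullet(\Sigma,k)\to H_T^\bullet(\OSigma_x,k)$. For $\gamma\in\Gamma_x$, let $m_\gamma$ be the unique element of $c^x_\gamma+\sum_{\varepsilon\in\OGamma_x}S\,c^x_\varepsilon$ that vanishes in $H_T^\bullet(\OSigma_x)$. By Theorems~\ref{th:whole} and~\ref{th:complement}, these elements form a basis of the kernel for every $k$. So we may take $k=\Z$. Write $\varkappa(m_\gamma)=\sum_{\delta\in\Gamma_x}M_{\gamma\delta}\,b^x_\delta$. The matrix of values of the $m_\gamma$ on $\Gamma_x$ is then $MH_x$, and their values on $\OGamma_x$ are zero.

We have $\int_\Sigma f=\sum_{\gamma\in\Gamma}f(\gamma)/E(\gamma)$. This follows by induction on $r$: both sides vanish for $f=\Delta g$, and for $f=\nabla_ug$ they reduce to the corresponding expressions for $g$. By Lemma~\ref{lem:dual}, the matrix $(\<m_\gamma,b^x_\delta\>)_{\gamma,\delta\in\Gamma_x}$ is the identity. Hence $MH_xE_x^{-1}H_x^\top=1$, which is the required formula for $M$.

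Finally, let $U$ be the subgroup generated by the $U_\beta$ with $\beta>0$ and $s_\beta x<x$. It acts simply transitively on $BxB/B$, so $\pi^{-1}(BxB/B)\simeq U\times\Sigma_x$. As a $T$-variety, $U$ is a representation with Euler class $e_x$. The map $\varkappa$ factors through the equivariant cohomology of the pair $(U,U\setminus\{1\})\times\Sigma_x$. By the Thom isomorphism, its image therefore lies in $e_xH_T^\bullet(\Sigma_x)$.
\end{proof}

\begin{thebibliography}{CHL}

\bibitem[AF]{AF} D.~Anderson and W.~Fulton, {\it Equivariant Cohomology in Algebraic Geometry}, Cambridge Studies in Advanced Mathematics 210, Cambridge University Press.

\bibitem[BS]{BS} R.~Bott and H.~Samelson, Applications of the theory of Morse to symmetric spaces, Amer. J. Math. 80 (1958), 964--1029.

\bibitem[CHL]{CHL} M.~A.~de Cataldo, T.~J.~Haines and L.~Li, Frobenius semisimplicity for convolution morphisms, Math. Z. 289 (2018), 119--169; arXiv:1602.00645.

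\bibitem[Fi]{Fi} P.~Fiebig, An upper bound on the exceptional characteristics for Lusztig's character formula, J. Reine Angew. Math. 673 (2012), 1--31.

\bibitem[FW]{FW} P.~Fiebig and G.~Williamson, Parity sheaves, moment graphs and the $p$-smooth locus of Schubert varieties, Ann. Inst. Fourier 64 (2014), 489--536.

\bibitem[Ga]{Ga} S.~Gaussent, The fibre of the Bott-Samelson resolution, Indag. Math. 12 (2001), 453--468; arXiv:math/0103009.

\bibitem[Ha]{Ha} M.~H\"arterich, The $T$-equivariant cohomology of Bott-Samelson varieties, arXiv:math/0412337.

\bibitem[Hat]{Hat} A.~Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[Iv]{Iv} B.~Iversen, {\it Cohomology of Sheaves}, Springer, 1986.

\bibitem[Sh1]{Sh1} V.~Shchigolev, Bases of $T$-equivariant cohomology of Bott-Samelson varieties, J. Aust. Math. Soc. 104 (2018), 80--126; arXiv:1601.07146. Statement numbers refer to the arXiv version of January 2016.

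\bibitem[Sh2]{Sh2} V.~Shchigolev, Nested fibre bundles in Bott-Samelson varieties, arXiv:2006.00551.

\end{thebibliography}

\end{document}
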